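\documentclass[10pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\St}{\mathcal{S}}
\newcommand{\Rel}{\mathcal{R}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[On the affine type of a polytope]{Hodge-Riemann relations and
Kalai's conjecture on the affine type of a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalai conjectured that a simplicial polytope of dimension $d\ge 4$ without
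missing facets is determined up to affine equivalence by the equilibrium
stresses of its graph. Novik and Zheng extended the conjecture to stresses
of any degree $2\le k\le d/2$. Murai, Novik, and Zheng proved both
statements for $d>2k$. In this note we settle the remaining case $d=2k$,
which includes Kalai's conjecture for $4$-polytopes, by exploiting the
opposite signs of the Hodge-Riemann relations in consecutive degrees. We
also prove the analogous result for generically embedded spheres, and we
describe exactly what the stresses leave undetermined for an arbitrary
simplicial polytope.
\end{abstract}

\subjclass[2020]{52B05; 52C25; 13F55; 52A39}

\keywords{Simplicial polytopes; affine equivalence; stresses;
Hodge-Riemann relations for convex polytopes}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{}

Let $P\subset\R^d$ be a simplicial $d$-polytope with vertices
$(p_v)_{v\in V}$. An \emph{equilibrium stress} of $P$ assigns numbers
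$\omega_{uv}$ to the edges of $P$ so that
$$
	\sum_{u:\,uv\text{ is an edge}}\omega_{uv}\,(p_u-p_v)=0
	\quad\text{for all }v\in V.
$$
Lee \cite{Lee96} generalized this classical notion to all degrees. Let
$\Delta$ be a simplicial complex on $V$, and let $p:V\to\R^d$. We identify
$y\in\R^V$ with the linear form $\sum_v y_vx_v$, and write
$\partial_v=\partial/\partial x_v$ and $\partial_y=\sum_v y_v\partial_v$.
Let
$$
	\Theta:=\Big\{\sum_v\theta(p_v)\,x_v:
	\theta\text{ is an affine function on }\R^d\Big\}.
$$
An \emph{affine $k$-stress} is a homogeneous polynomial $\omega$ of degree
$k$ whose monomials are supported on faces of $\Delta$, and which
satisfies $\partial_\theta\omega=0$ for all $\theta\in\Theta$. These
polynomials form a vector space $\St_k(\Delta,p)$, which we denote by
$\St_k(P)$ when $\Delta$ is the boundary complex of $P$. The $1$-stresses
are the affine dependencies of the vertices. The $2$-stresses are the
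quadratic forms $\sum\omega_{uv}(x_u-x_v)^2$ defined by equilibrium
stresses.

The dimension of $\St_k(P)$ depends only on the face numbers of $P$. It is
given by the following form of the $g$-theorem \cite{Sta80,McM93,Lee96},
in which $(h_0,\ldots,h_d)$ is the $h$-vector of $P$.

\begin{thm}[Stanley, McMullen, Lee]
\label{thm:g}
We have $\dim\St_k(P)=g_k:=h_k-h_{k-1}$ for $1\le k\le d/2$, and
$\St_k(P)=0$ for $k>d/2$.
\end{thm}

\subsection{}

The space $\St_1(P)$ determines $P$ up to affine equivalence; this is the
principle behind Gale diagrams. (Vertices are labelled throughout this
note.) The same cannot hold for $\St_2(P)$ without an assumption, as
stacked polytopes have no nonzero $2$-stresses. Recall that a
\emph{missing face} of $\Delta$ is a minimal subset $F\subseteq V$ that is
not a face, and that its dimension is $|F|-1$. Kalai proposed that missing
faces of dimension $d-1$ are the only obstruction, and Novik and Zheng
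extended his conjecture to higher degrees; see \cite[Conjecture
1.2]{NZ24} and \cite[Conjectures 1.1 and 1.2]{MNZ24}.

\begin{conj}[Kalai]
\label{conj:kalai}
Let $d\ge4$, and let $P$ be a simplicial $d$-polytope with no missing
faces of dimension $d-1$. Then the graph of $P$ and the space $\St_2(P)$
determine $P$ up to affine equivalence.
\end{conj}

\begin{conj}[Novik-Zheng]
\label{conj:nz}
Let $2\le k\le d/2$, and let $P$ be a simplicial $d$-polytope with no
missing faces of dimension $\ge d-k+1$. Then $\St_k(P)$ determines $P$ up
to affine equivalence.
\end{conj}

We will prove both conjectures. The space
$$
	W_k:=\{y\in\R^V:\partial_y\omega=0\text{ for all }
	\omega\in\St_k(\Delta,p)\}
$$
is determined by the $k$-stresses alone and contains $\Theta$. For $k=2$
it is the shared stress kernel of rigidity theory \cite{GHT10}. Call $p$
\emph{generic} if the coordinates of the points $p_v$ are algebraically
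independent over $\mathbb{Q}$.

\begin{thm}
\label{thm:main}
Let $2\le k\le d/2$. Suppose that $(\Delta,p)$ is either the boundary of a
simplicial $d$-polytope, or a simplicial $(d-1)$-sphere with generic $p$.
If $\Delta$ has no missing faces of dimension $\ge d-k+1$, then
$$
	W_k=\Theta.
$$
In particular, Conjectures \ref{conj:kalai} and \ref{conj:nz} are true.
\end{thm}

To see that the conjectures follow, suppose that
$\St_k(\Delta,p)\subseteq\St_k(\Delta',p')$ for some $(\Delta',p')$ on the
same vertex set. Every coordinate of $p'$ then lies in $W_k=\Theta$, so
$p'$ is an affine image of $p$. As $P$ determines all its stress spaces,
we also obtain \cite[Conjecture 1.3]{NZ24}: under the same assumption,
$\St_k(P)$ determines $\St_j(P)$ for $j<k$.

For polytopes, we can compute $W_k$ with no assumption on missing faces.
Let
$$
	\Gamma:=\{F\subseteq V:\text{every subset of $F$ of size at most
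	$d-k+1$ lies in }\Delta\}.
$$
A \emph{wall} is the convex hull of $(p_v)_{v\in\sigma}$ for a set
$\sigma\in\Gamma$ of size $d$. Every facet of $P$ is a wall. A
\emph{chamber} is a connected component of the complement of the walls in
$P$. For a chamber $C$, let $V(C)$ be the set of vertices that lie in its
closure.

\begin{thm}
\label{thm:chambers}
Let $2\le k\le d/2$, and let $P$ be any simplicial $d$-polytope. Then
$y\in W_k$ if and only if for every chamber $C$ there is an affine
function $\lambda_C$ with $\lambda_C(p_v)=y_v$ for all $v\in V(C)$.
Moreover, $\St_k(P)$ determines $P$ up to affine equivalence if and only
if every such $y$ lies in $\Theta$.
\end{thm}

\subsection{}

Let us describe the earlier work on these conjectures, and the difficulty
that arises when $d=2k$.

Cruickshank, Jackson, and Tanigawa \cite{CJT24} proved Conjecture
\ref{conj:kalai} for generic $p$, for spheres as well as polytopes, in
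their work on global rigidity. Novik and Zheng \cite{NZ24} proved
Conjecture \ref{conj:nz} for polytopes with no missing faces of dimension
$\ge d-2k+2$; for $d=2k$ these are the flag polytopes. Murai, Novik, and
Zheng \cite{MNZ24} then proved Theorem \ref{thm:main} for all $d>2k$, and
left the case $d=2k$ open. The latter case is what is new in Theorem
\ref{thm:main}.

The proof in \cite{MNZ24} rests on the hard Lefschetz theorem, which shows
that the Lefschetz element is injective in degree $k$ when $d>2k$. When
$d=2k$ it has a kernel, which consists of the primitive classes. This is a
real obstacle to the method: it yields that the derivatives of
$k$-stresses span the stresses of \emph{every} lower degree, and this
statement is false for $d=2k=6$ (Remark \ref{rem:join}).

We will control the primitive classes by an idea taken from van Handel's
disproof of Fedotov's conjecture on mixed volumes \cite{vH23}. There, the
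conjecture is restated as a claim about the sign of a quadratic form. The
claim is then tested on a primitive class of degree two, where the
Hodge-Riemann relation has the opposite sign to the Alexandrov-Fenchel
inequality. Here the same conflict of signs will be used to prove that a
class vanishes. Each $y\in W_k$ gives rise to primitive classes of degree
$k$, and we must show these are zero. The Hodge-Riemann form depends on a
choice of origin inside $P$. We show that each of our classes becomes
isotropic when the origin is moved to a suitable \emph{vertex} of $P$, and
that the form has no nonzero isotropic vectors even at a vertex. For
$d=4$, the second fact holds because a certain number is nonnegative by
the Hodge-Riemann relation of degree two, and nonpositive by the
Alexandrov-Fenchel inequality.

\begin{rem*}
Conjecture \ref{conj:kalai} should not be confused with an earlier
conjecture of Kalai \cite[Conjecture 7]{Kal94}, which concerns the
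combinatorial type of $P$ rather than the positions of its vertices. That
conjecture is not the subject of this note.
\end{rem*}

\subsection{}

Section \ref{sec:lin} restates the problem in the face ring and explains
how to compare different origins. In section \ref{sec:hodge} we recall the
Hodge-Riemann relations and extend them to an origin at a vertex. Theorem
\ref{thm:main} is proved in section \ref{sec:main}. Section
\ref{sec:explicit} contains an example which shows that its conclusion is
not preserved under limits. Finally, we prove Theorem \ref{thm:chambers}
in section \ref{sec:chambers}.

\section{Linear algebra}
\label{sec:lin}

We treat the two settings of Theorem \ref{thm:main} together. In each of
them we fix a base point $o\in\R^d$ and a field $\K\subseteq\R$.
\begin{enumerate}
\item[(P)] $(\Delta,p)$ is the boundary of a simplicial $d$-polytope $P$,
the point $o$ lies in the interior of $P$, and $\K=\R$.
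\item[(G)] $\Delta$ is a simplicial $(d-1)$-sphere, the coordinates of $o$
and of the points $p_v$ are algebraically independent over $\mathbb{Q}$,
and $\K$ is the field they generate.
\end{enumerate}
As $W_k$ is cut out by linear equations over $\K$, it is spanned by
vectors in $\K^V$. We therefore take all scalars in $\K$ from now on. We
always assume $2\le k\le d/2$. No assumption on missing faces is made
unless it is stated.

\subsection{Face rings}
\label{sec:face}

We refer to \cite[Chapters II and III]{Sta96} for the standard facts on
face rings that are used below.

Let $S=\K[x_v:v\in V]$ and $x_F=\prod_{v\in F}x_v$. Let $I\subset S$ be
generated by the monomials $x_F$ with $F\notin\Delta$, and put $R=S/I$ and
$J=I+\Theta S$. We use the same symbol for an affine function and for the
corresponding element of $\Theta$. The constant function $1$ corresponds
to $\ell:=\sum_vx_v$. For $c\in\K^d$, define
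$$
	\Theta_c:=\{\theta\in\Theta:\theta(c)=0\},\qquad
	A_c:=R/\Theta_cR.
$$
We abbreviate $\Theta_v:=\Theta_{p_v}$ and $A:=A_o$, and we write $A_c^j$
for the part of degree $j$. Note that $\theta=\theta(c)\,\ell$ in $A_c$
for every $\theta\in\Theta$.

If $c$ lies in the affine hull of no facet, then $\Theta_c$ is spanned by
a linear system of parameters for $R$. In this case $A_c$ satisfies
Poincar\'e duality: it vanishes in degrees above $d$, there is an
isomorphism $\deg_c:A_c^d\to\K$, and $(a,b)\mapsto\deg_c(ab)$ is a perfect
pairing of $A_c^j$ with $A_c^{d-j}$. We write $\deg:=\deg_o$. In case (P),
we choose its sign so that $\deg x_F>0$ for all facets $F$.

We call such a point $c$ \emph{regular} if, in addition,
$\ell^{d-2j}:A_c^j\to A_c^{d-j}$ is bijective for all $j\le d/2$. The
regular points form a Zariski open subset of $\K^d$.

\begin{thm}[Hard Lefschetz]
\label{thm:hl}
The point $o$ is regular. Moreover, if $d=2k$, then
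\begin{equation}
\label{eq:link}
	\ell:x_vA^{k-1}\to x_vA^k\quad
	\text{is bijective for every }v\in V.
\end{equation}
\end{thm}

The first statement is due to Stanley and McMullen \cite{Sta80,McM93} in
case (P). In case (G) it holds for all $\mathbb{Z}/2$-homology spheres;
see \cite{Adi18,PP20} and \cite[Theorem 1.3]{KX23}.

The second statement is the first one applied to the link of $v$. Indeed,
translate so that $o=0$, and choose a linear function $\psi$ with
$\psi(p_v)=1$. Eliminating $x_v$ identifies $A/\Ann(x_v)\cong x_vA$ with
the face ring of the link modulo the linear functions that vanish at
$p_v$. Under this identification $\ell$ becomes
$\sum_{u\ne v}(1-\psi(p_u))x_u$. After rescaling the variables, we obtain
the algebra of the link embedded in $\R^d/\R p_v$ by
$u\mapsto p_u/(1-\psi(p_u))$. In case (P), choose $\psi$ so that $\psi<1$
on $P\setminus\{p_v\}$; the embedding is then a vertex figure of $P$ with
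the origin in its interior. In case (G), choose $\psi$ to be a multiple of
a coordinate; the embedding is then generic.

We need one more standard fact. Let $N_v:=\{f\in R:x_vf=0\}$. Then $R/N_v$
and $R/x_vR$ are the face rings of the star and the antistar of $v$. These
rings, like $R$, are Cohen-Macaulay of dimension $d$. Thus a linear system
of parameters $\Xi$ for $R$ is a regular sequence on all three rings. The
exact sequence $0\to N_v\to R\to R/N_v\to0$ then shows that $\Xi$ is also
regular on $N_v$, and that
\begin{equation}
\label{eq:cap}
	N_v\cap\Xi R=\Xi N_v.
\end{equation}

\subsection{A reformulation}

The following lemma replaces $y\in W_k$ by a linear operator.

\begin{lem}
\label{lem:T}
For $y\in S_1$, the following are equivalent:
\begin{enumerate}[1.]
\item $y\in W_k$.
\item $yS_{k-1}\subseteq J$.
\item There is a linear map $T:A^{k-1}\to A^{k-1}$ such that
$ya=\ell\,Ta$ for all $a\in A^{k-1}$.
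\end{enumerate}
The map $T$ is unique. If it is a multiple of the identity, then
$y\in\Theta$.
\end{lem}

\begin{proof}
The space $\St_k(\Delta,p)$ is the orthogonal complement of $J_k$ under
the perfect pairing $(f,\omega)\mapsto f(\partial)\omega$ on $S_k$. As
$\partial_y\omega=0$ means that $\omega$ is orthogonal to $yS_{k-1}$, the
first two conditions are equivalent. The second condition says that
$yA^{k-1}\subseteq\ell A^{k-1}$. Since $\ell$ is injective on $A^{k-1}$,
it is equivalent to the third, and $T$ is unique. If $T$ is multiplication
by $\tau\in\K$, then $y-\tau\ell$ annihilates $A^{k-1}$, and hence
$A^{d-1}$. Poincar\'e duality gives $y-\tau\ell\in\Theta_o$.
\end{proof}

\subsection{Changing the origin}
\label{sec:origin}

The algebras $A_c$ depend on $c$. We will compare them by means of the
first Koszul homology of $\Theta$, which does not.

Let $N$ be a graded $S$-module. A \emph{relation} of degree $j$ in $N$ is
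a tensor $r=\sum_i\theta_i\otimes n_i\in\Theta\otimes N_j$ such that
$\sum_i\theta_in_i=0$. It is \emph{trivial} if it is a sum of tensors
$\theta\otimes\theta'n-\theta'\otimes\theta n$. The \emph{value} of $r$ at
$c\in\K^d$ is
$$
	r(c):=\sum_i\theta_i(c)\,n_i\in N_j,
$$
which is an affine function of $c$.

\begin{lem}
\label{lem:rel}
For every $c\in\K^d$, the following hold.
\begin{enumerate}[a.]
\item An element $n\in N_j$ is the value at $c$ of a relation if and only
if $\ell n\in\Theta_cN$.
\item It is the value at $c$ of a trivial relation if and only if
$n\in\Theta_cN$.
\item If a basis of $\Theta_c$ is a regular sequence on $N$, then every
relation $r$ with $r(c)\in\Theta_cN$ is trivial.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\theta_1,\ldots,\theta_d$ be a basis of $\Theta_c$. Every tensor can
be written uniquely as $r=\ell\otimes r(c)+\sum_{i=1}^d\theta_i\otimes
n_i$, which proves $a$. For $b$, note that
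$\theta(c)\theta'-\theta'(c)\theta\in\Theta_c$, and that
$\ell\otimes\theta_in-\theta_i\otimes\ell n$ has value $\theta_in$ at $c$.
For the last part, we may assume $r(c)=0$ by $b$. Then $r$ is a syzygy of
a regular sequence, and all such syzygies are trivial.
\end{proof}

Let $c$ be regular. By Lemma \ref{lem:rel}, $r\mapsto\deg_cr(c)$ is a
nonzero linear functional on the relations of degree $d$ in $R$, and its
kernel consists of the trivial ones. As this kernel does not depend on
$c$, we can and will normalize $\deg_c$ so that
\begin{equation}
\label{eq:deg}
	\deg_cr(c)=\deg r(o)\quad
	\text{for every relation $r$ of degree $d$ in $R$}.
\end{equation}

Now let $d=2k$. Denote by $\Rel$ the space of relations of degree $k$ in
$R$ modulo the trivial ones. For every $c\in\K^d$ we have a linear map
$$
	E_c:\Rel\to S_k/J_k,\qquad E_cr:=r(c),
$$
which depends affinely on $c$. Since $\ell\,r(o)=0$ in $A$, we also have a
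pairing
$$
	\langle r,f\rangle:=\deg(r(o)f),\qquad r\in\Rel,\quad f\in S_k/J_k.
$$

An element of $A_c^k$ is \emph{primitive} if it is annihilated by $\ell$.
Suppose that $c$ is regular. Then every $e\in A_c^k$ has a unique
decomposition $e=e_0+\ell e_1$ with $e_0$ primitive. By Lemma
\ref{lem:rel}, $r\mapsto r(c)$ identifies $\Rel$ with the primitive
elements. Thus $E_c$ is invertible, and \eqref{eq:deg} yields
\begin{equation}
\label{eq:prim}
	\deg_c(e_0f)=\langle E_c^{-1}e,f\rangle
	\quad\text{for all }e,f\in S_k.
\end{equation}

\section{Hodge-Riemann relations}
\label{sec:hodge}

Consider first case (P). A class $h=\sum_uh_ux_u\in A^1$ is \emph{ample}
if the piecewise linear function on the face fan of $P-o$ that takes the
value $h_u$ at $p_u-o$ is convex, and has distinct linear pieces on
distinct maximal cones. For example, $\ell$ is ample, as it defines the
gauge function of $P-o$. We will use the following theorem
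\cite{McM93,Tim99}.

\begin{thm}[McMullen-Timorin]
\label{thm:hr}
Let $A$ be the algebra of a simplicial $n$-polytope with an interior base
point. Let $j\le n/2$, and let $\eta_0,\ldots,\eta_{n-2j}$ be ample. If
$a\in A^j$ satisfies $a\,\eta_0\eta_1\cdots\eta_{n-2j}=0$, then
$$
	(-1)^j\deg(a^2\,\eta_1\cdots\eta_{n-2j})\ge0,
$$
with equality only if $a=0$.
\end{thm}

Ample classes are the support vectors of the simple polytopes that are
strongly isomorphic to the polar of $P-o$. The degree of a product of such
classes is proportional to their mixed volume, and the case $j=1$ is the
Alexandrov-Fenchel inequality. This translation is explained in
\cite[\S3]{vH23}. By section \ref{sec:face}, Theorem \ref{thm:hr} also
applies to $A/\Ann(x_v)$, with the degree map $f\mapsto\deg(x_vf)$, and
$\ell$ is ample there.

In case (G) there is no positivity, and we use instead the anisotropy
theorem. It was proved in characteristic two by Papadakis and Petrotou
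\cite{PP20}, and was transferred to $\mathbb{Q}$ by Karu and Xiao
\cite{KX23}.

\begin{thm}[Papadakis-Petrotou, Karu-Xiao]
\label{thm:aniso}
Let $\Delta$ be a simplicial $(2k-1)$-sphere, and let
$\K_0=\mathbb{Q}(a_{iv}:1\le i\le2k,\ v\in V)$ with algebraically
independent $a_{iv}$. In the face ring of $\Delta$ over $\K_0$ modulo the
forms $\sum_va_{iv}x_v$, every nonzero element of degree $k$ has a nonzero
square.
\end{thm}

Let $d=2k$. For regular $c$, we have
$\langle r,r(c)\rangle=\deg_c(r(c)^2)$. In case (P), the quadratic form
$r\mapsto\langle r,r(c)\rangle$ on $\Rel$ is therefore definite whenever
$c$ lies in the interior of $P$. Taking limits shows only that it is
semidefinite on the boundary. The following result, on which our proof
rests, states that it does not degenerate at the vertices.

\begin{prop}
\label{prop:vertex}
Let $d=2k$ and $v\in V$. In both cases \textup{(P)} and \textup{(G)}, if
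$r\in\Rel$ satisfies $\langle r,r(p_v)\rangle=0$, then $r=0$. In
particular, $E_{p_v}$ is invertible.
\end{prop}

The algebra $A_{p_v}$ is infinite-dimensional, so the above theorems do
not apply to it. We will instead keep the origin at $p_v$ and move the
vertex $v$ to $p_v':=p_v+\varepsilon(p_v-o)$. This leads to the algebra
$$
	A':=R/\Theta'R,\qquad
	\Theta':=\{\theta-\varepsilon\,\theta(o)\,x_v:\theta\in\Theta_v\}.
$$
In case (G) we take $\varepsilon=1$. In case (P) we take $\varepsilon>0$
so small that the resulting polytope $P'$ still has boundary complex
$\Delta$ and contains $o$ in its interior. Then $p_v$ is an interior point
of $P'$, and $A'$ is the algebra of $P'$ with base point $p_v$. In both
cases $\Theta'$ is spanned by a linear system of parameters.

\begin{lem}
\label{lem:signs}
Let $d=2k$, and let $\zeta\in A'$ have degree $k$. If
$$
	x_v\zeta=0,\qquad \ell\zeta\in x_vA',\qquad \zeta^2=0,
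$$
then $\zeta=0$.
\end{lem}

\begin{proof}
We begin with case (P). Let $\deg'$ be the degree map of $A'$, and let
$L:=A'/\Ann(x_v)$, which is the algebra of a polytope of dimension $2k-1$.

We claim that $x_v$ is ample in $L$. Translate so that $p_v=0$, and choose
a linear function $\theta$ that is positive on $P\setminus\{0\}$. In $A'$
we have
$$
	\varepsilon\,\theta(o)\,x_v=\sum_{u\ne v}\theta(p_u)\,x_u.
$$
The points $p_u/\theta(p_u)$, for $u$ in the link of $v$, are the vertices
of a vertex figure of $P$ in the hyperplane $\{\theta=1\}$, and
$o/\theta(o)$ lies in its relative interior. The projection to
$\R^d/\R p_v'=\R^d/\R o$ maps this hyperplane isomorphically. The image of
the vertex figure is thus a polytope with the origin in its interior,
whose face fan is the fan of $L$. The right-hand side above defines the
gauge function of this polytope, which proves the claim.

By \eqref{eq:link} for $P'$, we can write $\ell\zeta=\ell x_vs$ with
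$s\in A'$ of degree $k-1$. Thus $\zeta-x_vs$ is primitive. Its square is
$x_v^2s^2$, so Theorem \ref{thm:hr} for $A'$ in degree $k$ gives
$$
	(-1)^k\deg'(x_v^2s^2)\ge0.
$$
On the other hand, $\ell x_v^2s=\ell x_v\zeta=0$, that is,
$s\,\ell\,x_v=0$ in $L$. Theorem \ref{thm:hr} for $L$ in degree $k-1$,
with $\eta_0=\ell$ and $\eta_1=x_v$, gives
$$
	(-1)^{k-1}\deg'(x_v^2s^2)\ge0.
$$
Equality must therefore hold in both. The first equality yields
$\zeta=x_vs$. The second yields $s=0$ in $L$, that is, $x_vs=0$. Hence
$\zeta=0$.

In case (G), the coefficients of a basis of $\Theta'$ are the coordinates
of $p_v-o$ and of $p_u-p_v$ for $u\ne v$. These are algebraically
independent, and $\K$ is a purely transcendental extension of the field
$\K_0$ that they generate. A quadratic form without nontrivial zeros
acquires none in such an extension, as one sees by clearing denominators
and comparing leading coefficients. Thus $\zeta=0$ by Theorem
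\ref{thm:aniso}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vertex}]
Let $\theta_1,\ldots,\theta_d$ be a basis of $\Theta_v$, and write
$$
	r=\ell\otimes\zeta+\sum_{i=1}^d\theta_i\otimes q_i,\qquad
	\zeta=r(p_v)\in R_k.
$$
The star of $v$ is a cone, and the forms $\theta_i$ do not involve $x_v$.
Hence $R/(N_v+\Theta_vR)$ is a polynomial ring in $x_v$ over a quotient of
the face ring of the link. In this ring $\ell$ is a monic polynomial, and
is thus not a zero divisor. As $\ell\zeta\in\Theta_vR$, it follows that
$\zeta\in N_v+\Theta_vR$. After adding a trivial relation to $r$, we may
assume that $\zeta\in N_v$.

Now $\zeta r$ is a relation in $N_v$. Its value $\zeta\,r(o)$ at $o$
vanishes in $A$, because $\deg(\zeta\,r(o))=\langle r,r(p_v)\rangle=0$. By
\eqref{eq:cap}, this value lies in $\Theta_oN_v$. Lemma \ref{lem:rel}
shows that $\zeta r$ is a trivial relation in $N_v$, and therefore that
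its value at $p_v$ satisfies
$$
	\zeta^2\in\Theta_vN_v=\Theta'N_v.
$$
Here we used that $x_vN_v=0$. Thus $\zeta^2=0$ in $A'$. We also have
$x_v\zeta=0$, and $\ell\zeta=-\sum_i\theta_iq_i\in x_vA'$. By Lemma
\ref{lem:signs}, $\zeta=0$ in $A'$. Another application of \eqref{eq:cap}
gives $\zeta\in\Theta'N_v=\Theta_vN_v$. After adding a trivial relation,
we may assume that $\zeta=0$.

We are left with a syzygy of $\theta_1,\ldots,\theta_d$. These forms are a
regular sequence on $R/x_vR$, as they agree modulo $x_v$ with a basis of
$\Theta'$. Adding one more trivial relation, we may therefore assume that
$q_i\in x_vR$ for all $i$. Then the image of $r(o)$ in $A$ lies in
$x_vA^{k-1}$ and is annihilated by $\ell$. It vanishes by \eqref{eq:link},
so $r$ is trivial by Lemma \ref{lem:rel}.

In particular, $E_{p_v}$ is injective. Its domain and target have the same
dimension, since $E_o$ is invertible.
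\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

Fix $y\in W_k$, and let $T$ be the operator of Lemma \ref{lem:T}. Let
$\theta_0,\ldots,\theta_d$ be a basis of $\Theta$. For every
$a\in S_{k-1}$ we have $ya\in J$, so we can choose an identity in $S$ of
the form
\begin{equation}
\label{eq:rep}
	ya=Q_a+\sum_{i=0}^d\theta_i\,t_{a,i},\qquad
	Q_a\in I_k,\quad t_{a,i}\in S_{k-1}.
\end{equation}
Put $t_a(c):=\sum_i\theta_i(c)\,t_{a,i}$. Then $ya=\ell\,t_a(c)$ in $A_c$,
and in particular $Ta=t_a(o)$ in $A$.

Vertices are convenient origins because evaluation at a vertex is
differentiation. Indeed, $\partial_v\theta=\theta(p_v)$ for
$\theta\in\Theta$, so that for any $q_i\in S$
\begin{equation}
\label{eq:diff}
	\partial_v\Big(\sum_i\theta_iq_i\Big)\equiv
	\sum_i\theta_i(p_v)\,q_i\pmod{\Theta S}.
\end{equation}
We will combine this with the inclusion $x_v\partial_vI\subseteq I$, which
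holds as $I$ is a monomial ideal. The first consequence is a symmetry
property of $T$.

\begin{lem}
\label{lem:sym}
Let $d=2k$. For all $w\in V$ and $a,b\in S_{k-1}$, we have
$$
	\deg(x_w^2\,a\,Tb)=\deg(x_w^2\,b\,Ta).
$$
\end{lem}

\begin{proof}
Let $D$ be the left-hand side minus the right-hand side. Subtracting a
multiple of $\ell$ from $y$ changes $T$ by a multiple of the identity and
does not change $D$. We may thus assume that $y_w=0$. Applying
$x_w\partial_w$ to \eqref{eq:rep} and using \eqref{eq:diff}, we obtain
$$
	x_w\,t_a(p_w)\equiv y\,x_w\partial_wa-x_w\partial_wQ_a
	\pmod{\Theta S}.
$$
The first term on the right lies in $yS_{k-1}\subseteq J$, and the second
lies in $I$. The same applies to $b$, so
\begin{equation}
\label{eq:vanish}
	x_w\,t_a(p_w)\in J,\qquad x_w\,t_b(p_w)\in J.
\end{equation}

Let $c$ be a regular point, and set
$$
	e=x_wa,\qquad e'=x_wb,\qquad f=x_w\,t_a(c),\qquad f'=x_w\,t_b(c).
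$$
By \eqref{eq:rep}, $\sum_i\theta_i\otimes x_w^2(a\,t_{b,i}-b\,t_{a,i})$ is
a relation of degree $d$ in $R$. Hence \eqref{eq:deg} gives
$D=\deg_c(ef'-e'f)$.

In $A_c$, write $e=e_0+\ell e_1$ and $e'=e_0'+\ell e_1'$ with $e_0,e_0'$
primitive. We have $\ell f'=ye'$. We also have $ye_1e_0'=0$, because
$ye_1$ is a multiple of $\ell$. Therefore
$$
	ef'=e_0f'+ye_1e'=e_0f'+y\ell e_1e_1',
$$
and in the same way $e'f=e_0'f+y\ell e_1e_1'$. Subtracting and using
\eqref{eq:prim}, we find
$$
	D=\langle E_c^{-1}e,\,x_w\,t_b(c)\rangle
	-\langle E_c^{-1}e',\,x_w\,t_a(c)\rangle.
$$
The right-hand side is a rational function of $c$, which is defined
wherever $E_c$ is invertible. As the regular points are Zariski dense, the
identity holds at all such $c$. By Proposition \ref{prop:vertex} we may
take $c=p_w$, and then $D=0$ by \eqref{eq:vanish}.
\end{proof}

We can now show that the primitive classes associated to $y$ vanish.

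\begin{lem}
\label{lem:exchange}
For all $u,w\in V$ and $m\in S_{k-2}$, we have in $A^k$
$$
	x_w\,T(x_um)=x_u\,T(x_wm).
$$
\end{lem}

\begin{proof}
We may assume $u\ne w$. Put $a=x_um$ and $b=x_wm$. The class
$x_wTa-x_uTb$ is annihilated by $\ell$. If $d>2k$, it is zero by Theorem
\ref{thm:hl}.

Now let $d=2k$. By \eqref{eq:rep},
$$
	\sum_i\theta_i\,(x_wt_{a,i}-x_ut_{b,i})=x_uQ_b-x_wQ_a\in I.
$$
Thus $r:=\sum_i\theta_i\otimes(x_wt_{a,i}-x_ut_{b,i})$ is a relation of
degree $k$ in $R$, and $r(o)=x_wTa-x_uTb$ in $A$. Put $q:=\partial_uQ_a$.
By \eqref{eq:diff},
$$
	r(p_u)\equiv Q_b+x_u\partial_uQ_b-x_wq\equiv-x_wq\pmod J.
$$
As $x_uq\in I$, we have $\ell\,x_uTq=y\,x_uq=0$ in $A$. Hence $x_uTq=0$ by
\eqref{eq:link}, and in particular $a\,Tq=0$. Using first $x_uq\in I$ and
then Lemma \ref{lem:sym}, we obtain
$$
	\langle r,r(p_u)\rangle=-\deg(x_w^2\,q\,Ta)
	=-\deg(x_w^2\,a\,Tq)=0.
$$
Proposition \ref{prop:vertex} shows that $r$ is trivial, so $r(o)=0$ in
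$A$.
\end{proof}

The last step turns $T$ into a second degree map. A similar device is used
in the study of direct sum decompositions of forms, cf.\ \cite{BBKT15}.

\begin{lem}
\label{lem:mu}
There is a linear functional $\mu$ on $S_d$ such that
$$
	\mu(ab)=\deg(b\,Ta)\quad
	\text{for all }a\in S_{k-1},\ b\in S_{d-k+1}.
$$
It vanishes on $\Theta_oS_{d-1}$ and on $S_{k-1}I_{d-k+1}$, and
$\mu(\ell f)=\deg(yf)$ for all $f\in S_{d-1}$.
\end{lem}

\begin{proof}
Consider the multilinear form on $S_1$ given by
$$
	(b_1,\ldots,b_d)\mapsto
	\deg\big(T(b_1\cdots b_{k-1})\,b_k\cdots b_d\big).
$$
It is symmetric in the first $k-1$ arguments and in the remaining
arguments. By Lemma \ref{lem:exchange}, it is also invariant under the
exchange of $b_{k-1}$ and $b_k$. It is therefore symmetric, and defines a
functional $\mu$ on $S_d$. The stated properties follow by choosing $b$ in
$\Theta_oS$, in $I$, and in $\ell S$, respectively.
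\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The assumption on missing faces says that $I$ is generated in degrees at
most $d-k+1$, so that $I_d=S_{k-1}I_{d-k+1}$. Thus $\mu$ descends to the
one-dimensional space $A^d$, and $\mu=\tau\deg$ for some $\tau\in\K$. By
Poincar\'e duality, $Ta=\tau a$ for all $a\in A^{k-1}$. Hence
$y\in\Theta$ by Lemma \ref{lem:T}.
\end{proof}

\section{An explicit example}
\label{sec:explicit}

As Conjecture \ref{conj:kalai} was known for generic polytopes
\cite{CJT24}, one might hope to obtain it in general by approximation. The
following example shows that the property $W_2=\Theta$ can be lost in a
limit, even when the dimension of the stress space stays the same.

Let $p_1,p_2,p_3$ span $\R^2\times\{0\}\subset\R^4$ and have sum zero. For
$0\le\varepsilon<1$, place four further points in the plane
$\{0\}\times\R^2$ at
$$
	p_4=(1,-\varepsilon),\qquad p_5=(1,1),\qquad
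	p_6=(-1,1),\qquad p_7=(-1,-\varepsilon).
$$
Let $\Delta$ be the join of the cycles $123$ and $4567$. Its missing faces
are $\{1,2,3\}$, $\{4,6\}$, and $\{5,7\}$. For $\varepsilon>0$, it is the
boundary complex of the convex hull of the seven points.

Write $z_j=x_j-\frac13(x_1+x_2+x_3)$. The affine dependencies have the
basis
\begin{align*}
	\alpha&=(1-\varepsilon)z_4+2\varepsilon z_5+(1+\varepsilon)z_7,\\
	\beta&=(1+\varepsilon)z_5-(1-\varepsilon)z_6+2z_7.
\end{align*}
A $2$-stress is a quadratic form in $\alpha,\beta$ that contains neither
$x_4x_6$ nor $x_5x_7$. The first condition excludes the term
$\alpha\beta$, and the second then shows that $\St_2(\Delta,p)$ is spanned
by
$$
	\omega=\alpha^2-\varepsilon\beta^2.
$$
For $\varepsilon>0$, the derivatives of $\omega$ span all affine
dependencies, so $W_2=\Theta$ as predicted by Theorem \ref{thm:main}. For
$\varepsilon=0$, the complex $\Delta$ still triangulates the boundary of a
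convex polytope, one of whose facets is now a bipyramid. The stress space
is still one-dimensional. However, $\dim W_2=6$ while $\dim\Theta=5$.

\begin{rem}
\label{rem:join}
Theorem \ref{thm:main} says that the derivatives of order $k-1$ of the
$k$-stresses span $\St_1$. For $d>2k$, the derivatives of order $k-j$ span
$\St_j$ for all $1\le j<k$ by \cite{MNZ24}. This does not extend to
$d=2k$. The free sum of three triangles is a $6$-polytope whose missing
faces have dimension $2$, and it has $(g_1,g_2,g_3)=(2,3,1)$. The first
derivatives of its $3$-stress span a space of dimension at most $g_1=2$,
which is smaller than $\St_2$. We claim no novelty for this example; see
\cite{NZ26a,NZ26b} for recent work on such spheres.
\end{rem}

\section{Polytopes with large missing faces}
\label{sec:chambers}

The assumption on missing faces was used only in the last paragraph of
section \ref{sec:main}. Without it, the functional $\mu$ need not be a
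multiple of $\deg$. We will show that $\mu$ then encodes a piecewise
affine extension of $y$ to $P$, much as a planar stress encodes a lifting
in the Maxwell-Cremona correspondence. Throughout this section we are in
case (P).

We first recall an observation from the theory of stacked polytopes
\cite{McM04,MN13}.

\begin{lem}
\label{lem:embed}
The map $p$ realizes $\Gamma$ as a geometric simplicial complex.
\end{lem}

\begin{proof}
Otherwise there is a nonzero affine dependence whose positive and negative
supports both lie in $\Gamma$. Choose one with minimal support. Its
support has at most $d+2$ elements, so one of the two parts has at most
$\lfloor d/2\rfloor+1\le d-k+1$ elements. That part spans a proper face of
$P$, which cannot meet the convex hull of the remaining vertices. This is
a contradiction.
\end{proof}

We identify walls with their vertex sets. Choose the interior point $o$
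outside the affine hull of any $d$ vertices, and translate so that $o=0$.
Orient each wall $\sigma$ so that the determinant $D_\sigma$ of its
vertices is positive. We normalize $\deg$ in the usual way, so that
$\deg x_\sigma=1/D_\sigma$ for facets. For all other walls,
$\deg x_\sigma=0$.

Fix $y\in\R^V$. Given a number $\mu_\sigma$ for each wall $\sigma$, let
$\lambda_\sigma$ be the affine function with
\begin{equation}
\label{eq:label}
	\lambda_\sigma(0)=D_\sigma\mu_\sigma,\qquad
	\lambda_\sigma(p_v)=y_v\,D_\sigma\deg x_\sigma
	\quad\text{for }v\in\sigma.
\end{equation}
Thus $\lambda_\sigma$ agrees with $y$ on the vertices of $\sigma$ if
$\sigma$ is a facet, and vanishes on $\sigma$ otherwise. We regard
$Z:=\sum_\sigma\lambda_\sigma\,\sigma$ as a simplicial $(d-1)$-chain with
coefficients in the space of affine functions. The next two lemmas
characterize, geometrically and algebraically, when $Z$ can be made into a
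cycle.

\begin{lem}
\label{lem:geo}
The numbers $\mu_\sigma$ can be chosen so that $Z$ is a cycle if and only
if $y$ agrees with an affine function $\lambda_C$ on $V(C)$ for every
chamber $C$.
\end{lem}

\begin{proof}
Suppose that $Z$ is a cycle. Its winding number is a locally constant
function on the complement of the walls, with values in the affine
functions. It vanishes outside $P$, and by Lemma \ref{lem:embed} it
increases by $\lambda_\sigma$ when we cross the wall $\sigma$ toward the
side of the origin. Let $\lambda_C$ be its value on $C$, and let
$v\in V(C)$. A small ball around $p_v$ meets only walls that have $v$ as a
vertex. Within this ball, join a point outside $P$ to a point of $C$ by a
generic segment. The segment crosses exactly one facet. Summing the jumps
and evaluating at $p_v$ gives $\lambda_C(p_v)=y_v$.

Conversely, suppose the functions $\lambda_C$ are given, and assign the
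zero function to $\R^d\setminus P$. By Lemma \ref{lem:embed}, each side of
a wall $\sigma$ is adjacent to a single region, whose closure contains
$\sigma$. Define $\lambda_\sigma$ as the function on the side of the
origin minus the function on the other side. Then \eqref{eq:label} holds
for a suitable $\mu_\sigma$. These jumps sum to zero around every
$(d-2)$-simplex, so $Z$ is a cycle.
\end{proof}

\begin{lem}
\label{lem:alg}
The numbers $\mu_\sigma$ can be chosen so that $Z$ is a cycle if and only
if $y\in W_k$.
\end{lem}

\begin{proof}
We first compute the boundary of $Z$. Fix $\rho\in\Gamma$ of size $d-1$.
Let $g$ be the linear function $\det((p_v)_{v\in\rho},\,\cdot\,)$, and
choose linear functions $\varphi,\psi$ with $\varphi(p_v)=y_v$ and
$\psi(p_v)=1$ for $v\in\rho$. In the following, $u$ ranges over the
vertices for which $\rho u:=\rho\cup\{u\}$ is a wall. Comparing values at
$0$ and on $\rho$, we see that
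$$
	\lambda_{\rho u}/D_{\rho u}=\deg(x_{\rho u})\,\varphi
	+\mu_{\rho u}\,(1-\psi)+\kappa_u\,g
$$
for some $\kappa_u\in\R$. Evaluating at $p_u$ yields
$$
	\kappa_u\,g(p_u)=\deg(x_{\rho u})\,(y_u-\varphi(p_u))
	-\mu_{\rho u}\,(1-\psi(p_u)).
$$
Up to sign, the coefficient of $\rho$ in the boundary of $Z$ is
$\sum_u\sgn(g(p_u))\,\lambda_{\rho u}$. We have $|g(p_u)|=D_{\rho u}$ and
$\deg(gx_\rho)=\deg(\varphi x_\rho)=0$, so this coefficient equals
$$
	\Big(\sum_ug(p_u)\,\mu_{\rho u}\Big)(1-\psi)
	+\Big(\deg(yx_\rho)-\sum_u(1-\psi(p_u))\,\mu_{\rho u}\Big)g.
$$
The functions $1-\psi$ and $g$ are linearly independent. Thus $Z$ is a
cycle if and only if
\begin{equation}
\label{eq:cycle}
	\sum_ug(p_u)\,\mu_{\rho u}=0,\qquad
	\sum_u(1-\psi(p_u))\,\mu_{\rho u}=\deg(yx_\rho)
	\qquad\text{for every }\rho.
\end{equation}

Let $I_\Gamma$ be the Stanley-Reisner ideal of $\Gamma$, which is
generated by the elements of $I$ of degree at most $d-k+1$. Suppose that
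$\mu_\sigma=\mu(x_\sigma)$ for a functional $\mu$ on $S_d$ that vanishes
on $I_\Gamma+\Theta_oS$. Then the two sums in \eqref{eq:cycle} are
$\mu(gx_\rho)=0$ and $\mu((\ell-\psi)x_\rho)=\mu(\ell x_\rho)$. If
$y\in W_k$, the functional of Lemma \ref{lem:mu} therefore yields a
solution of \eqref{eq:cycle}.

Conversely, suppose that \eqref{eq:cycle} holds. We extend the numbers
$\mu_\sigma$ to a functional by a standard formula, cf.\
\cite{Lee96,Bri97}. For $\xi\in\R^d$, let $\xi^\sigma\in\R^V$ be the
vector supported on $\sigma$ with $\sum_v\xi^\sigma_vp_v=\xi$, and set
$$
	F_f(\xi):=\sum_\sigma\mu_\sigma\,
	\frac{f(\xi^\sigma)}{x_\sigma(\xi^\sigma)}\qquad\text{for }f\in S.
$$
The summands have at most simple poles, along the hyperplanes $\{g=0\}$.
Since $\xi^{\rho u}_u=g(\xi)/g(p_u)$, these poles cancel by the first
equation of \eqref{eq:cycle}. Thus $F_f$ is a polynomial. By homogeneity,
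it is zero for $f\in S_{d-1}$, and it is a constant $\mu(f)$ for
$f\in S_d$. Clearly $\mu(x_\sigma)=\mu_\sigma$, and $\mu$ vanishes on
$I_\Gamma$. It also vanishes on $\Theta_oS_{d-1}$, because
$F_{\theta f}(\xi)=\theta(\xi)F_f(\xi)$ for linear $\theta$.

The second equation of \eqref{eq:cycle} now reads
$\mu(\ell x_\rho)=\deg(yx_\rho)$. The monomials $x_\rho$ span $S_{d-1}$
modulo $I_\Gamma+\Theta_oS$: a repeated variable of a monomial supported
on $\Gamma$ can be expressed, modulo $\Theta_o$, by variables outside its
support. Therefore
$$
	\mu(\ell f)=\deg(yf)\quad\text{for all }f\in S_{d-1}.
$$

Let $a\in S_{k-1}$. As $I$ and $I_\Gamma$ agree in degree $d-k+1$, the
functional $b\mapsto\mu(ab)$ descends to $A^{d-k+1}$. By Poincar\'e
duality, it equals $b\mapsto\deg(tb)$ for some $t\in A^{k-1}$. Then
$\deg(\ell tf)=\mu(\ell af)=\deg(yaf)$ for all $f\in S_{d-k}$. Thus
$ya=\ell t$ in $A$, and $y\in W_k$ by Lemma \ref{lem:T}.
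\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chambers}]
The description of $W_k$ follows from Lemmas \ref{lem:geo} and
\ref{lem:alg}. We saw after Theorem \ref{thm:main} that $\St_k(P)$
determines $P$ if $W_k=\Theta$. Suppose instead that
$y\in W_k\setminus\Theta$, and fix a nonzero $\xi\in\R^d$. For small
$\varepsilon>0$, the points $p_v+\varepsilon y_v\xi$ are the vertices of a
polytope $P'$ with the same boundary complex as $P$, and they are not an
affine image of the points $p_v$. Their coordinates lie in $W_k$, so
$\St_k(P)\subseteq\St_k(P')$. Equality holds by Theorem \ref{thm:g}.
\end{proof}

\begin{rem}
For $k=2$, the walls are the facets and the missing facets of $P$, and the
chambers are the summands in its decomposition as a connected sum. Theorem
\ref{thm:chambers} then says that a configuration satisfies all
equilibrium stresses of $P$ exactly when it is affine on each summand.

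At the other extreme from Theorem \ref{thm:main}, suppose that $g_k=0$.
Then $W_k=\R^V$, so every set $V(C)$ is affinely independent and every
chamber is a simplex. This gives a triangulation of $P$ without interior
faces of dimension at most $d-k$, whose existence is the generalized lower
bound theorem of Murai and Nevo \cite{MN13}. Theorem \ref{thm:chambers}
may thus be viewed as a common extension of their theorem and of
Conjecture \ref{conj:nz}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Adi18}
K.~Adiprasito.
Combinatorial Lefschetz theorems beyond positivity.
Preprint arXiv:1812.10454, 2018.

\bibitem{Bri97}
M.~Brion.
The structure of the polytope algebra.
\emph{Tohoku Math. J.}, 49:1--32, 1997.

\bibitem{BBKT15}
W.~Buczy\'nska, J.~Buczy\'nski, J.~Kleppe, and Z.~Teitler.
Apolarity and direct sum decomposability of polynomials.
\emph{Michigan Math. J.}, 64:675--719, 2015.

\bibitem{CJT24}
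J.~Cruickshank, B.~Jackson, and S.~Tanigawa.
Global rigidity of triangulated manifolds.
\emph{Adv. Math.}, 2024.

\bibitem{GHT10}
S.~J. Gortler, A.~D. Healy, and D.~P. Thurston.
Characterizing generic global rigidity.
\emph{Amer. J. Math.}, 132:897--939, 2010.

\bibitem{Kal94}
G.~Kalai.
Some aspects of the combinatorial theory of convex polytopes.
In \emph{Polytopes: Abstract, Convex and Computational}, pages 205--229.
Kluwer, 1994.

\bibitem{KX23}
K.~Karu and E.~Xiao.
On the anisotropy theorem of Papadakis and Petrotou.
\emph{Algebr. Comb.}, 6, 2023.

\bibitem{Lee96}
C.~W. Lee.
P.L.-spheres, convex polytopes, and stress.
\emph{Discrete Comput. Geom.}, 15:389--421, 1996.

\bibitem{McM93}
P.~McMullen.
On simple polytopes.
\emph{Invent. Math.}, 113:419--444, 1993.

\bibitem{McM04}
P.~McMullen.
Triangulations of simplicial polytopes.
\emph{Beitr\"age Algebra Geom.}, 45:37--46, 2004.

\bibitem{MN13}
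S.~Murai and E.~Nevo.
On the generalized lower bound conjecture for polytopes and spheres.
\emph{Acta Math.}, 210:185--202, 2013.

\bibitem{MNZ24}
S.~Murai, I.~Novik, and H.~Zheng.
Affine stresses, inverse systems, and reconstruction problems.
\emph{Int. Math. Res. Not.}, 2024. arXiv:2306.09816.

\bibitem{NZ24}
I.~Novik and H.~Zheng.
Affine stresses: the partition of unity and Kalai's reconstruction
conjectures.
\emph{Discrete Comput. Geom.}, 2024. arXiv:2208.06693.

\bibitem{NZ26a}
I.~Novik and H.~Zheng.
Simplicial spheres with $g_k=1$.
Preprint arXiv:2601.10072, 2026.

\bibitem{NZ26b}
I.~Novik and H.~Zheng.
Lower bounds on the $g$-numbers of spheres without large missing faces.
Preprint arXiv:2604.16905, 2026.

\bibitem{PP20}
S.~A. Papadakis and V.~Petrotou.
The characteristic 2 anisotropicity of simplicial spheres.
Preprint arXiv:2012.09815, 2020.

\bibitem{Sta80}
R.~P. Stanley.
The number of faces of a simplicial convex polytope.
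\emph{Adv. Math.}, 35:236--238, 1980.

\bibitem{Sta96}
R.~P. Stanley.
\emph{Combinatorics and Commutative Algebra}.
Birkh\"auser, second edition, 1996.

\bibitem{Tim99}
V.~A. Timorin.
An analogue of the Hodge-Riemann relations for simple convex polytopes.
\emph{Russian Math. Surveys}, 54:381--426, 1999.

\bibitem{vH23}
R.~van Handel.
Shephard's inequalities, Hodge-Riemann relations, and a conjecture of
Fedotov.
In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math.
2327. Springer, 2023.

\end{thebibliography}

\end{document}
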